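\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of almost sure scattering for the radial energy critical wave equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short and self-contained proof of Bringmann's theorem on almost sure scattering for the defocusing quintic wave equation in $\R^3$ with radially randomized data below the energy space. The classical energy and Morawetz estimates show that a radial solution of energy $\cE\geq 1$ still scatters if a function of size $c\,\cE^{-11/10}$ in $L_t^5L_x^{10}$ is added inside the nonlinearity. We then cut the random linear evolution at one large frequency and apply this result to the two pieces. The only probabilistic spacetime estimate is a fifth moment bound, and the only bootstrap involves a single norm. The proof also gives a slightly larger range of regularities.
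\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns real-valued solutions of the defocusing quintic wave equation
\begin{equation}\label{eq:nlw}
\begin{cases}
-\partial_{tt}u+\Delta u=u^5, \qquad (t,x)\in\R\times\R^3,\\
u(0)=f\in H^s(\R^3),\qquad \partial_tu(0)=g\in H^{s-1}(\R^3).
\end{cases}
\end{equation}
Its conserved energy
\begin{equation*}
E[u](t):=\int_{\R^3}\frac{|\nabla u|^2}{2}+\frac{(\partial_tu)^2}{2}+\frac{u^6}{6}\dd x
\end{equation*}
is unchanged by the scaling of the equation, so the critical regularity is $s=1$. Solutions of finite energy are global and scatter, see for instance \cite{Struwe88,Grillakis90,GSV92,SS94,BG99}. For $0<s<1$, the problem is ill-posed \cite{CCT03}.

Much of the finite energy theory survives below $s=1$ if the data are chosen at random. For the Wiener randomization, which attaches independent coefficients to unit cubes in frequency space, almost sure global well-posedness of the energy critical wave equation is due to Pocovnicu \cite{Pocovnicu17} in dimensions four and five, and to Oh and Pocovnicu \cite{OP16} in dimension three. Dodson, L\"uhrmann, and Mendelson \cite{DLM20,DLM19} brought the Morawetz estimate into this setting and obtained almost sure scattering in dimension four for randomizations of radial data. Bringmann \cite{Bringmann21} and Spitz \cite{Spitz22} later treated non-radial data in dimension four with other randomizations. In dimension three, Bringmann \cite{Bringmann20} proved almost sure scattering for the following randomization, which maps radial functions to radial functions.

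\begin{definition}[Radial Randomization, \cite{Bringmann20}]
For an interval $J\subseteq[0,\infty)$, let $A_J$ be the Fourier multiplier with symbol $\mathbf 1_J(|\xi|)$. Let $\gamma>0$, and let $X_0,X_1,\dots$ be independent standard real Gaussians. The randomization of $f\in H^s_\rad(\R^3)$ is
\begin{equation*}
f^\omega:=\sum_{k=0}^\infty X_k(\omega)\,A_{[k^\gamma,(k+1)^\gamma)}f.
\end{equation*}
\end{definition}

We keep the formulation of \cite{Bringmann20}. Let $P_{\leq2^6}$ be the usual smooth radial Littlewood--Paley cutoff, let $P_{>2^6}=1-P_{\leq 2^6}$, and put
\begin{equation*}
F^\omega(t):=\cos(t|\nabla|)P_{>2^6}f^\omega+\frac{\sin(t|\nabla|)}{|\nabla|}P_{>2^6}g^\omega .
\end{equation*}
The function $u=F^\omega+v$ solves \eqref{eq:nlw} with data $(f^\omega,g^\omega)$ precisely when
\begin{equation}\label{eq:random}
\begin{cases}
-\partial_{tt}v+\Delta v=(v+F^\omega)^5,\\
v(0)=P_{\leq2^6}f^\omega,\qquad\partial_tv(0)=P_{\leq2^6}g^\omega.
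\end{cases}
\end{equation}

\begin{thm}[Almost sure scattering]\label{thm:main}
Let $\gamma>0$, let $1-\frac{3}{32\gamma}<s<1$, and let $(f,g)\in H^s_\rad(\R^3)\times H^{s-1}_\rad(\R^3)$. For almost every $\omega$, the problem \eqref{eq:random} has a unique global radial solution with
\begin{equation*}
(v,\partial_tv)\in C(\R;\dot H^1\times L^2)\qquad\text{and}\qquad v\in L_t^5L_x^{10}(\R\times\R^3).
\end{equation*}
Its energy is bounded on $\R$. Moreover, $v$ scatters: there are solutions $w^\pm$ of the linear wave equation, with data in $\dot H^1\times L^2$, such that
\begin{equation*}
\lim_{t\to\pm\infty}\big\|\big(v(t)-w^\pm(t),\partial_tv(t)-\partial_tw^\pm(t)\big)\big\|_{\dot H^1\times L^2}=0.
\end{equation*}
\end{thm}

The main theorem of \cite{Bringmann20} assumes $0<\gamma\leq1$ and $\max(1-\frac1{12\gamma},0)<s<1$. Since $\frac3{32}>\frac1{12}$, it is contained in Theorem \ref{thm:main}. As in that paper, any radial pair in $\dot H^1\times L^2$ may be added to the data in \eqref{eq:random}.

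Our contribution is the proof rather than the small gain in $s$. The argument in \cite{Bringmann20} keeps the splitting $u=F^\omega+v$ fixed, and therefore needs every error term to be at most linear in the energy. This is achieved through an integration by parts in time, a decomposition into incoming and outgoing waves, interaction flux estimates on light cones, weighted Littlewood--Paley theory, and a bootstrap in three quantities. Scattering then follows from a conditional theorem of \cite{DLM20}, which rests on the large data theory for \eqref{eq:nlw}. We use none of these ingredients. They are replaced by the following deterministic statement, in which $F$ need not solve any equation.

\begin{thm}[Scattering under polynomially small forcing]\label{thm:det}
There is an absolute constant $c>0$ with the following property. Let $\cE\geq1$, let $(v_0,v_1)\in\dot H^1_\rad\times L^2_\rad$ have energy at most $\cE$, and let $F$ be radial with
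\begin{equation}\label{eq:small}
\|F\|_{L_t^5L_x^{10}(\R\times\R^3)}\leq c\,\cE^{-\frac{11}{10}}.
\end{equation}
Then the solution of
\begin{equation}\label{eq:forced}
-\partial_{tt}v+\Delta v=(v+F)^5,\qquad (v,\partial_tv)(0)=(v_0,v_1),
\end{equation}
is global, scatters, and satisfies $\sup_tE[v](t)\lesssim\cE$ and $\|v\|_{L_t^5L_x^{10}(\R\times\R^3)}\lesssim\cE^{2/5}$.
\end{thm}

Let us explain the exponents. A radial solution of energy $\cE$ obeys $\|v\|_{L_t^5L_x^{10}}\lesssim\cE^{2/5}$, and the proof of this bound tolerates a source term of size $\cE^{1/2}$ in $L_t^1L_x^2$. The source term $(v+F)^5-v^5$ has size $\|F\|_{L_t^5L_x^{10}}\,\cE^{8/5}$, which leads to \eqref{eq:small}. To deduce Theorem \ref{thm:main}, we move the frequencies of $F^\omega$ below a large number $N$ into the data of $v$. This raises the energy to at most $C_\omega N^{2(1-s)}$, while the remaining forcing has size about $N^{1-s-3/(10\gamma)}$. Hence \eqref{eq:small} holds for large $N$ if
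\begin{equation*}
\tfrac{11}{10}\cdot2(1-s)+(1-s)<\tfrac{3}{10\gamma},\qquad\text{that is,}\qquad s>1-\tfrac{3}{32\gamma}.
\end{equation*}

Both halves of this argument build on known ideas. The use of the Morawetz estimate with radial decay goes back to Ginibre, Soffer, and Velo \cite{GSV92}. Tao pointed out that it gives spacetime bounds which are polynomial in the energy \cite[Section 1]{Tao06}, and in \cite{Tao07} he combined it with the radial endpoint Strichartz estimate of Klainerman and Machedon \cite{KM93}. Section \ref{sec:energy} follows this route, with a source term and with attention to the powers of $\cE$. The high-low method is due to Bourgain \cite{Bourgain98} and was applied to random data in \cite{CO12,LM14}. The version closest to ours, with one large cutoff and an energy of size $N^{2(1-s)}$, is that of Shen, Soffer, and Wu \cite{SSW21} for Schr\"odinger equations. What we add is the polynomial threshold \eqref{eq:small}, and the observation that it is good enough to cover the whole range in \cite{Bringmann20}.

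\paragraph{Outline.}~\\
Section \ref{sec:prelim} contains two classical estimates for radial functions, and Section \ref{sec:prob} the bound on the random linear evolution. The local theory is in Section \ref{sec:lwp}. We derive the polynomial spacetime bound in Section \ref{sec:energy}, Theorem \ref{thm:det} in Section \ref{sec:bootstrap}, and Theorem \ref{thm:main} in Section \ref{sec:main}. We take for granted only textbook facts: the inequalities of Sobolev, Hardy, Young, and Hausdorff--Young, and the $L^2(\R)$ bound for the Hardy--Littlewood maximal function.

\section{Notation and preliminaries}\label{sec:prelim}
From now on, all data, solutions, and source terms are real-valued and radial in $x$, and we also regard them as functions of $r=|x|$. The Fourier transform is normalized to be unitary. Constants implicit in $\lesssim$ are absolute, except in Sections \ref{sec:prob} and \ref{sec:main}, where they may depend on $s$ and $\gamma$. We write
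\begin{equation*}
\Box:=-\partial_{tt}+\Delta,\qquad\vec v:=(v,\partial_tv),\qquad\cH:=\dot H^1_\rad\times L^2_\rad,\qquad S(I):=L_t^5L_x^{10}(I\times\R^3).
\end{equation*}
By H\"older's inequality,
\begin{equation}\label{eq:holder}
\|a^5-b^5\|_{L_t^1L_x^2(I\times\R^3)}\lesssim\big(\|a\|_{S(I)}+\|b\|_{S(I)}\big)^4\|a-b\|_{S(I)}.
\end{equation}
Let $U(t)$ be the linear wave group, which is unitary on $\cH$. The equation $\Box v=h$ is always understood in the Duhamel form
\begin{equation}\label{eq:duhamel}
\vec v(t)=U(t-t_0)\vec v(t_0)-\int_{t_0}^tU(t-t')(0,h(t'))\dd t'.
\end{equation}
A solution of a nonlinear equation on an interval $I$ is required to satisfy $\vec v\in C(I;\cH)$ and $v\in S(I')$ for all compact $I'\subseteq I$.

Let $z$ be the free wave with data $(z_0,z_1)\in\cH$. We define a function $\varphi$ on $\R$ by $\widehat\varphi(\rho)=\rho^2\widehat{z_0}(|\rho|)-i\rho\,\widehat{z_1}(|\rho|)$, so that $\|\varphi\|_{L^2(\R)}\lesssim\|(z_0,z_1)\|_\cH$. The radial inversion formula $z(t,r)=\sqrt{2/\pi}\int_0^\infty\frac{\sin(r\rho)}{r\rho}\widehat z(t,\rho)\rho^2\dd\rho$ then becomes
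\begin{equation}\label{eq:rep}
z(t,r)=\frac1{\sqrt{2\pi}}\int_\R e^{it\rho}\,\frac{\sin(r\rho)}{r\rho}\,\widehat\varphi(\rho)\dd\rho=\frac1{2r}\int_{t-r}^{t+r}\varphi(y)\dd y.
\end{equation}

\begin{lem}[Radial Strichartz Estimate, cf.\ \cite{KM93}]\label{lem:strichartz}
If $\Box v=h$ on an interval $I\ni t_0$, then, with all spacetime norms taken over $I\times\R^3$,
\begin{equation*}
\|\vec v\|_{L_t^\infty\cH}+\|v\|_{L_t^2L_x^\infty}+\|v\|_{S(I)}\lesssim\|\vec v(t_0)\|_\cH+\|h\|_{L_t^1L_x^2}.
\end{equation*}
\end{lem}
\begin{proof}
By \eqref{eq:rep}, $\|z(t)\|_{L_x^\infty}$ is at most the maximal function of $\varphi$ at $t$. Hence free waves satisfy $\|z\|_{L_t^2L_x^\infty}\lesssim\|(z_0,z_1)\|_\cH$. The first two terms are now controlled by \eqref{eq:duhamel}, unitarity, and Minkowski's inequality. For the third, we use $\|v\|_{S(I)}^5\leq\|v\|_{L_t^2L_x^\infty}^2\|v\|_{L_t^\infty L_x^6}^3$ and the embedding $\dot H^1\subseteq L^6$.
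\end{proof}

The next lemma is a form of the radial inequality of Strauss \cite{Strauss77}. It also appears in \cite[Section 8.3]{Bringmann20}.

\begin{lem}[Radial Sobolev Estimate]\label{lem:sobolev}
For $v\in\dot H^1_\rad$ and $r>0$, we have $r^2v(r)^4\lesssim\|v\|_{L^6}^3\|\nabla v\|_{L^2}$.
\end{lem}
\begin{proof}
By density, we may take $v\in C_c^\infty$. Then $r^2v(r)^4\leq4\int_r^\infty|v(y)|^3|v'(y)|\,y^2\dd y$, and we apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Probabilistic Strichartz estimates}\label{sec:prob}
In this section, we show that the randomization gains $\frac3{10\gamma}$ derivatives in $L_t^5L_x^{10}$ and in $L_t^\infty L_x^6$. Such bounds are contained in \cite[Section 3]{Bringmann20}. The cases needed here follow directly from \eqref{eq:rep} if one works in $L^5_{t,x}$. All spacetime norms in this section are over $\R\times\R^3$.

\begin{lem}[Free Waves on a Thin Annulus]\label{lem:annulus}
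Let $z$ be a free wave whose data $(z_0,z_1)\in\cH$ have Fourier support in $\{|\xi|\in J\}$, where $J\subseteq[N,2N]$ is an interval. Then
\begin{equation*}
\|z\|_{L^5_{t,x}}\lesssim N^{-\frac35}|J|^{\frac3{10}}\|(z_0,z_1)\|_\cH.
\end{equation*}
\end{lem}
\begin{proof}
The function $\widehat\varphi$ in \eqref{eq:rep} vanishes outside $J\cup(-J)$. For fixed $r$, the Hausdorff--Young and H\"older inequalities give
\begin{equation*}
\|z(\cdot,r)\|_{L_t^5}\lesssim\Big\|\frac{\sin(r\rho)}{r\rho}\widehat\varphi(\rho)\Big\|_{L_\rho^{5/4}}\lesssim\min\Big(1,\frac1{Nr}\Big)|J|^{\frac3{10}}\|\varphi\|_{L^2}.
\end{equation*}
It remains to note that $\int_0^\infty\min(1,\frac1{Nr})^5r^2\dd r\lesssim N^{-3}$.
\end{proof}

For $N\in\{1,2,4,\dots\}$, we set $F_N^\omega:=A_{[N,2N)}F^\omega$. Each $F_N^\omega$ is a free wave of finite energy.

\begin{prop}[Probabilistic Strichartz Estimate]\label{prop:prob}
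For all dyadic $N\geq1$,
\begin{equation*}
\mathbb E\Big[\|F_N^\omega\|_{S(\R)}+\|F_N^\omega\|_{L_t^\infty L_x^6}\Big]\lesssim N^{1-s-\frac3{10\gamma}}\|(f,g)\|_{H^s\times H^{s-1}}.
\end{equation*}
\end{prop}
\begin{proof}
Let $J_k:=[N,2N)\cap[k^\gamma,(k+1)^\gamma)$. If $J_k$ is nonempty, then $k\geq1$ and $k$ is comparable to $N^{1/\gamma}$. By the mean value theorem, $|J_k|\lesssim N^{1-1/\gamma}$. Let $z^{(k)}$ be the free wave with data $A_{J_k}P_{>2^6}(f,g)$, so that $F_N^\omega$ is the finite sum $\sum_kX_kz^{(k)}$. At each point $(t,x)$, this sum is a centered Gaussian with variance $\sum_kz^{(k)}(t,x)^2$. Using Fubini's theorem, the triangle inequality in $L^{5/2}_{t,x}$, Lemma \ref{lem:annulus}, and the disjointness of the $J_k$, we obtain
\begin{align*}
\big(\mathbb E\|F_N^\omega\|_{L^5_{t,x}}^5\big)^{\frac15}
&\lesssim\Big\|\sum_k|z^{(k)}|^2\Big\|_{L^{5/2}_{t,x}}^{\frac12}
\leq\Big(\sum_k\|z^{(k)}\|_{L^5_{t,x}}^2\Big)^{\frac12}\\
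&\lesssim N^{-\frac35}N^{\frac3{10}(1-\frac1\gamma)}N^{1-s}\|(f,g)\|_{H^s\times H^{s-1}}.
\end{align*}
The spacetime Fourier transform of $F_N^\omega$ is supported in $\{|\tau|,|\xi|\leq2N\}$. Thus $F_N^\omega$ equals its convolution with $N^4\psi(Nt,Nx)$ for a fixed Schwartz function $\psi$. Young's inequality, first in $x$ and then in $t$, yields the Bernstein estimate
\begin{equation*}
\|F_N^\omega\|_{L_t^qL_x^p}\lesssim N^{\frac45-\frac1q-\frac3p}\|F_N^\omega\|_{L^5_{t,x}},\qquad5\leq p,q\leq\infty.
\end{equation*}
For both $(q,p)=(5,10)$ and $(q,p)=(\infty,6)$, the factor is $N^{3/10}$, and the claim follows.
\end{proof}

By considering $(f,0)$ and $(0,g)$ separately, we see that it does not matter whether $f$ and $g$ are randomized with the same Gaussians or with independent ones.

\section{Local well-posedness and conditional scattering}\label{sec:lwp}
We now record the standard local theory for \eqref{eq:forced}. Since the equation is reversible, we only discuss positive times.

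\begin{lem}[Local Theory]\label{lem:lwp}
Let $(v_0,v_1)\in\cH$ and $F\in S(\R)$. Then \eqref{eq:forced} has a unique solution on a maximal interval $[0,T_+)$. If $\|v\|_{S([0,T_+))}<\infty$, then $T_+=\infty$ and $v$ scatters as $t\to\infty$.
\end{lem}
\begin{proof}
Let $z$ be the free wave with data $(v_0,v_1)$, and let $\eta>0$ be a small absolute constant. Choose $I=[0,T]$ so short that $\|z\|_{S(I)}+\|F\|_{S(I)}\leq\eta$. By Lemma \ref{lem:strichartz} and \eqref{eq:holder}, the Duhamel map sends the ball $\{\|v\|_{S(I)}\leq2\eta\}$ into the ball of radius $\eta+O(\eta^5)$, with Lipschitz constant $O(\eta^4)$. Its fixed point is a solution. The same difference estimate on short intervals gives uniqueness, and hence a maximal solution.

If $v\in S([0,T_+))$, then $(v+F)^5\in L_t^1L_x^2([0,T_+)\times\R^3)$. By \eqref{eq:duhamel}, $U(-t)\vec v(t)$ converges in $\cH$ as $t\to T_+$. If $T_+$ were finite, we could restart the construction at $T_+$, contradicting maximality. So $T_+=\infty$, and the limit is the scattering state.
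\end{proof}

\section{Energy and spacetime estimates}\label{sec:energy}
In this section, we treat the effect of the forcing as an arbitrary source term $G$. Throughout, $\cE\geq1$ and $v$ is a solution on a compact interval $I=[0,T]$ of
\begin{equation}\label{eq:source}
\Box v=v^5+G,\qquad\text{where}\quad E[v](0)\leq\cE\quad\text{and}\quad\|G\|_{L_t^1L_x^2(I\times\R^3)}\leq\cE^{\frac12}.
\end{equation}
No constant depends on $T$.

\begin{lem}[Energy and Morawetz Estimates]\label{lem:morawetz}
If \eqref{eq:source} holds, then
\begin{equation*}
\sup_{t\in I}E[v](t)+\int_I\int_{\R^3}\frac{v^6}{|x|}\dd x\dd t\lesssim\cE.
\end{equation*}
\end{lem}
\begin{proof}
We begin with the linear equation $\Box v=h$, for smooth and compactly supported $\vec v(0)$ and $h$. The function $w=rv$ satisfies $-w_{tt}+w_{rr}=rh$ and $w(t,0)=0$. Integrating by parts, we find
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\frac{\|\vec v\|_\cH^2}2=-\int_{\R^3}h\,v_t\dd x,\qquad
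\frac{\mathrm d}{\mathrm dt}\int_0^\infty w_tw_r\dd r=-\frac{w_r(t,0)^2}2-\int_0^\infty rh\,w_r\dd r.
\end{equation*}
Hardy's inequality gives $\|(w_r,w_t)\|_{L^2(\mathrm dr)}\lesssim\|\vec v\|_\cH$. Therefore,
\begin{align}
\tfrac12\|\vec v(t)\|_\cH^2&=\tfrac12\|\vec v(0)\|_\cH^2-\int_0^t\int_{\R^3}h\,v_t\dd x\dd t',\label{eq:lin_energy}\\
\int_I\int_0^\infty rh\,w_r\dd r\dd t&\leq C\sup_{t\in I}\|\vec v(t)\|_\cH^2.\label{eq:lin_morawetz}
\end{align}
By density and Lemma \ref{lem:strichartz}, both statements extend to all $\vec v(0)\in\cH$ and $h\in L_t^1L_x^2$. Since $v\in S(I)$, we may apply them with $h=v^5+G$.

For almost every $x$, the function $v(\cdot,x)$ is absolutely continuous, and $\frac16\partial_t(v^6)=v^5v_t$ belongs to $L^1(I\times\R^3)$. Hence \eqref{eq:lin_energy} reads
\begin{equation*}
E[v](t)=E[v](0)-\int_0^t\int_{\R^3}G\,v_t\dd x\dd t'\leq\cE+\cE^{\frac12}\big(2\sup_IE[v]\big)^{\frac12}.
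\end{equation*}
The supremum is finite, so it is $O(\cE)$.

For almost every $t$, we have $v(t)\in\dot H^1\cap L^{10}$ and
\begin{equation*}
\int_0^\infty rv^5w_r\dd r=\int_0^\infty\Big(rv^6+\frac{r^2}6\partial_r(v^6)\Big)\dd r=\frac23\int_0^\infty rv^6\dd r=\frac1{6\pi}\int_{\R^3}\frac{v^6}{|x|}\dd x.
\end{equation*}
Indeed, this is clear for test functions, and each integral is continuous on $\dot H^1\cap L^{10}$ by the Cauchy--Schwarz and Hardy inequalities. The contribution of $G$ to the left-hand side of \eqref{eq:lin_morawetz} is bounded in absolute value by $C\|G\|_{L_t^1L_x^2}\|\vec v\|_{L_t^\infty\cH}\lesssim\cE$. This proves the Morawetz estimate.
\end{proof}

\begin{prop}[Polynomial Spacetime Bound]\label{prop:poly}
There is an absolute constant $K\geq1$ such that \eqref{eq:source} implies $\|v\|_{S(I)}\leq K\cE^{2/5}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:morawetz}, both $\|v(t)\|_{L^6}^3$ and $\|\nabla v(t)\|_{L^2}$ are $O(\cE^{1/2})$. Lemma \ref{lem:sobolev} then gives $|x|v^2\lesssim\cE^{1/2}$, and so
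\begin{equation*}
\int_I\int_{\R^3}v^8\dd x\dd t\lesssim\cE^{\frac12}\int_I\int_{\R^3}\frac{v^6}{|x|}\dd x\dd t\lesssim\cE^{\frac32}.
\end{equation*}
Given $0<\eta<1$, we can thus divide $I$ into $O(\eta^{-8}\cE^{3/2})$ intervals $I_j$ with $\|v\|_{L^8_{t,x}(I_j\times\R^3)}\leq\eta$. On each of them, H\"older's inequality, Lemma \ref{lem:strichartz}, and the energy bound yield
\begin{equation*}
\|v\|_{S(I_j)}^5\leq\|v\|_{L^8_{t,x}(I_j\times\R^3)}^4\|v\|_{L_t^2L_x^\infty(I_j\times\R^3)}\leq C\eta^4\big(\cE^{\frac12}+\|v\|_{S(I_j)}^5\big).
\end{equation*}
We fix the absolute constant $\eta$ so that $C\eta^4\leq\frac12$. Since $\|v\|_{S(I_j)}$ is finite, it follows that $\|v\|_{S(I_j)}^5\leq\cE^{1/2}$. Summing over $j$, we arrive at $\|v\|_{S(I)}^5\lesssim\cE^2$.
\end{proof}

\begin{rem}
It matters that Lemma \ref{lem:sobolev} uses the potential energy. With the more familiar bound $|x|v^2\lesssim\|\nabla v\|_{L^2}^2$, our argument would only reach $s>1-\frac3{40\gamma}$, which misses part of the range in \cite{Bringmann20}.
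\end{rem}

\section{Bootstrap argument}\label{sec:bootstrap}
We now feed Proposition \ref{prop:poly} back into the source term.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:det}}]
Let $v$ be the solution on $[0,T_+)$ from Lemma \ref{lem:lwp}, and put $G:=(v+F)^5-v^5$. Suppose that $T<T_+$ and
\begin{equation*}
\|v\|_{S([0,T])}\leq2K\cE^{\frac25}.
\end{equation*}
If $c\leq1$, then \eqref{eq:holder} and \eqref{eq:small} give
\begin{equation*}
\|G\|_{L_t^1L_x^2([0,T]\times\R^3)}\leq C\big(K\cE^{\frac25}\big)^4\,c\,\cE^{-\frac{11}{10}}=CK^4c\,\cE^{\frac12}.
\end{equation*}
We choose $c$ so that $CK^4c\leq1$. Then \eqref{eq:source} holds on $[0,T]$, and Proposition \ref{prop:poly} improves our assumption to $\|v\|_{S([0,T])}\leq K\cE^{2/5}$. The norm $\|v\|_{S([0,T])}$ is continuous in $T$ and vanishes at $T=0$, so the improved bound and \eqref{eq:source} hold for every $T<T_+$. By Lemma \ref{lem:lwp}, $T_+=\infty$ and $v$ scatters. The energy bound follows from Lemma \ref{lem:morawetz}. For negative times, we apply the same argument to $F(-t)$ and $(v_0,-v_1)$.
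\end{proof}

\section{Proof of the main theorem}\label{sec:main}
It only remains to choose the frequency at which the random linear evolution is cut.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Below, $M$ and $N$ range over $\{1,2,4,\dots\}$. We define
\begin{equation*}
Z(\omega):=\|(f^\omega,g^\omega)\|_{H^s\times H^{s-1}}+\sum_MM^{\frac{11}5(1-s)}\Big(\|F_M^\omega\|_{S(\R)}+\|F_M^\omega\|_{L_t^\infty L_x^6}\Big).
\end{equation*}
By orthogonality, the first term has second moment $\|(f,g)\|_{H^s\times H^{s-1}}^2$. The assumption on $s$ says that $\frac{16}5(1-s)<\frac3{10\gamma}$, so the sum has finite expectation by Proposition \ref{prop:prob}. Thus $Z<\infty$ almost surely, and we fix such an $\omega$. The rest of the proof is deterministic.

We split
\begin{equation*}
F^\omega=F^\omega_{<N}+F^\omega_{\geq N},\qquad F^\omega_{<N}:=\sum_{M<N}F_M^\omega,\qquad F^\omega_{\geq N}:=\sum_{M\geq N}F_M^\omega,
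\end{equation*}
where the last series converges in $S(\R)$. Let $(v_0,v_1)\in\cH$ be the data in \eqref{eq:random}, or any other element of $\cH$. Since $F^\omega_{<N}$ is a free wave of finite energy, $v$ solves $\Box v=(v+F^\omega)^5$ with data $(v_0,v_1)$ if and only if $V:=v+F^\omega_{<N}$ solves
\begin{equation}\label{eq:resplit}
\Box V=(V+F^\omega_{\geq N})^5,\qquad\vec V(0)=(v_0,v_1)+\vec F^\omega_{<N}(0).
\end{equation}
Because $s<1$, and because each $F_M^\omega$ is continuous in time with values in $L^6$, we have
\begin{equation*}
\|\vec F^\omega_{<N}(0)\|_\cH\lesssim N^{1-s}Z(\omega)\qquad\text{and}\qquad\|F^\omega_{<N}(0)\|_{L^6}\leq Z(\omega).
\end{equation*}
Hence the data in \eqref{eq:resplit} have energy at most $\cE_N:=BN^{2(1-s)}$, where $B\geq1$ depends on $Z(\omega)$ and $(v_0,v_1)$ but not on $N$. On the other hand,
\begin{equation*}
\cE_N^{\frac{11}{10}}\,\|F^\omega_{\geq N}\|_{S(\R)}\leq B^{\frac{11}{10}}\sum_{M\geq N}M^{\frac{11}5(1-s)}\|F_M^\omega\|_{S(\R)}.
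\end{equation*}
The right-hand side is the tail of a convergent series, so it is at most $c$ for some $N$. For this $N$, Theorem \ref{thm:det} shows that \eqref{eq:resplit} has a global solution $V\in S(\R)$ which has bounded energy and scatters. By Lemma \ref{lem:strichartz}, subtracting the finite energy free wave $F^\omega_{<N}$ preserves all of these properties. Therefore, $v=V-F^\omega_{<N}$ is the desired solution. Its uniqueness follows from Lemma \ref{lem:lwp}, since $F^\omega\in S(\R)$.
\end{proof}

\end{document}
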